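\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\def\rr{{\mathbb R}}
\def\nn{{\mathbb N}}
\def\EE{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\fh{{\mathfrak h}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\s{{\rm s}}
\def\Dom{{\rm Dom}}
\def\Tr{{\rm Tr}}
\def\Ker{{\rm Ker}}
\def\ph{\varphi}
\def\eps{\epsilon}

\begin{document}

\title{Beyond Bogoliubov Hamiltonians: unstable $P(\varphi)_2$ Hamiltonians are not essentially selfadjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bogoliubov Hamiltonian with a Hilbert-Schmidt pairing term is essentially selfadjoint whether or not it is bounded from below. We show that, for polynomial self-interactions of a scalar field in two spacetime dimensions, this property stops at degree two. The spatially cut-off $P(\ph)_2$ Hamiltonian, with no ultraviolet cutoff, is essentially selfadjoint if and only if $P$ is bounded from below or has degree at most two. In all other cases, for instance for $\ph^3$ and $-\ph^4$ at arbitrarily weak coupling, both deficiency indices are infinite. This is the converse of the selfadjointness theorem of Glimm-Jaffe, Rosen and Segal. The proof turns Levine's blow-up argument into a resolvent estimate, using a dilation which acts only on the large Littlewood-Paley components of the field.
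\end{abstract}

\section{Introduction}

Let $\fh$ be a Hilbert space and $\Gamma_\s(\fh)$ the bosonic Fock space over $\fh$. Hamiltonians of Bose fields are usually written as polynomials in creation and annihilation operators. Such an expression defines at best a symmetric operator on a natural domain. It singles out a unitary dynamics exactly when this operator is essentially selfadjoint.

The simplest examples are the Bogoliubov Hamiltonians
\begin{equation}\label{bog}
\d\Gamma(h)+\tfrac12\big(a^*(v)+a(v)\big),
\end{equation}
with $h$ selfadjoint and $v\in\otimes_\s^2\fh$. Completing an argument of Berezin \cite{Be}, Bruneau and Derezi\'nski \cite{BD} proved that (\ref{bog}) is always essentially selfadjoint. No stability is needed: the operator may be unbounded from below, and the classical motion may grow exponentially. The proof uses that $a^*(v)$ has size $k$ on the $k$-particle space and that $\sum k^{-1}$ diverges. An interaction of degree $n$ has size $k^{n/2}$, so the argument gives nothing for $n\geq3$.

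The basic model of higher degree is the $P(\ph)_2$ Hamiltonian
\begin{equation}\label{ham}
H=H_0+V,\qquad H_0=\d\Gamma(\omega),\qquad V=\int_\rr g(x):\!P(\ph(x))\!:\d x,
\end{equation}
defined on $\cD:=\Dom(H_0)\cap\Dom(V)$. Here $\fh=L^2(\rr)$, $\omega=(m^2-\partial^2)^{1/2}$ with $m>0$, $P$ is a real polynomial and $g\geq0$ is a spatial cutoff. If $P$ is bounded from below, then $H$ is essentially selfadjoint and bounded from below. This is the starting point of constructive quantum field theory \cite{Ne1,GJ1,Ro,Se,SH}, and its proofs depend on stability. The question is whether stability is really needed, or whether an interaction such as $\ph^3$ still defines a dynamics, as an unstable Bogoliubov Hamiltonian does.

We answer this question for every $P$, under a mild decay condition on $g\neq0$:
\begin{quote}
\emph{$H$ is essentially selfadjoint if and only if $P$ is bounded from below or $\deg P\leq2$. Otherwise both its deficiency indices are infinite.}
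\end{quote}
Thus, up to linear terms, the only Hamiltonians of this family which are unbounded from below and yet determine a dynamics are Bogoliubov Hamiltonians.

We do not construct deficiency vectors. For an unstable $P$ of degree $n\geq3$ we prove instead that
\begin{equation}\label{intro:est}
\|(H-E)\Psi\|\geq c\|\Psi\|,\qquad \Psi\in\cD,\quad E\leq-E_0.
\end{equation}
An essentially selfadjoint operator satisfying (\ref{intro:est}) is bounded from below, and $H$ is not.

The origin of (\ref{intro:est}) is easy to see for $H=\frac12(-\Delta+x^2)+V(x)$ on $\rr^d$, with $V$ homogeneous of degree $n$. Put $B=x\cdot\nabla+\frac d2$, $w=1+x^2$ and $\psi=w^{-1/2}\Psi$, with $\Psi$ real. Pair $(H-E)\Psi$ with $w^{-1/2}(2B+n)\psi$. Then $V$ drops out by Euler's identity, and up to terms of lower order one finds
\[
(\tfrac n2+1)\|\nabla\psi\|^2-2\|w^{-1/2}x\cdot\nabla\psi\|^2+(\tfrac n2-1)\|x\psi\|^2-nE\|\psi\|^2 .
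\]
This is coercive for $n>2$ and $E<0$. Classically, the same computation shows that motions of negative energy reach infinity in finite time.

For a field, $B$ does not exist, because the dilation $\ph\mapsto\e^t\ph$ violates the Shale condition. A dilation restricted to low frequencies does not help, since a large field can concentrate at arbitrarily small scales. We therefore dilate a Littlewood-Paley component of $\ph$ only at those points where it is much larger than its vacuum fluctuations. This defines a nonlinear vector field. It is close enough to the dilation for Euler's identity to hold approximately. It also acts so rarely that the zero-point energy it disturbs is a small fraction of $H_0$.

Let us finally place the result among earlier work. For the further theory of (\ref{bog}) we refer to \cite{De,NNS}, and for that of the stable models (\ref{ham}) to \cite{DG}. That a cubic interaction makes the energy unbounded from below was observed by Baym \cite{Ba}. As (\ref{bog}) shows, this alone says nothing about selfadjointness. Classical blow-up does not settle the matter either, even for one degree of freedom \cite{RR}. For one degree of freedom the problem can be treated by Weyl's theory \cite[Section X.1]{RS}, and \cite{FSBL} is a recent study of general polynomials in a single mode. We know of no earlier proof that (\ref{ham}) fails to be essentially selfadjoint, for any $P$.

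Several ideas in the proof have known sources. The classical computation is Levine's concavity argument \cite{Le}. First order multipliers are a standard tool for resolvent estimates, see e.g. \cite{La}. The shrinking of the components of $\ph$ is the soft thresholding of Donoho and Johnstone \cite{DJ}, and the separation of large and small fields scale by scale is familiar from phase cell expansions \cite{GJ2}. The choice of an ultraviolet cutoff depending on the size of the field is adapted from Nelson \cite{Ne1}.

\section{The Fock space and the interaction}

\subsection{The Gaussian representation}

A dilation of $x$ reduces (\ref{ham}) to $m=1$, up to a positive factor and a rescaling of $g$. So we take $\omega=(1-\partial^2)^{1/2}$. Elements of $\cS=\cS(\rr)$ and $\cS'$ are real, and $(\cdot,\cdot)$ is the pairing given by the integral over $\rr$. We write $|f|_r$ for the norm of $L^r(\rr)$ and $\langle x\rangle=(1+x^2)^{1/2}$.

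We identify $\Gamma_\s(\fh)$ with $L^2(\cS',\mu)$, where $\mu$ is the centered Gaussian measure with covariance $(2\omega)^{-1}$ (see \cite{SH,DG}). The integral with respect to $\mu$ is denoted by $\EE$. The symbols $\langle\cdot|\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$, also for functions with values in $L^2(\rr^k)$. The number operator is denoted by $N$.

A real smooth function on $\rr^k$ is called tempered if it is polynomially bounded together with all its derivatives. A cylinder function is a function $\psi=b(\ph(f_1),\dots,\ph(f_k))$ with $b$ tempered and $f_i\in\cS$. We put $\nabla\psi=\sum_i(\partial_ib)f_i$ and $\partial_f\psi=(f,\nabla\psi)$. Then
\begin{gather}
\ph(f)=a^*((2\omega)^{-1/2}f)+a((2\omega)^{-1/2}f),\qquad \partial_f=a((2\omega)^{1/2}f),\label{field}\\
H_0\psi=-\tfrac12\Tr\nabla^2\psi+(\omega\ph,\nabla\psi),\label{OU}\\
\|\nabla\psi\|^2=2\langle\psi|H_0\psi\rangle,\qquad \|\omega^{-1/2}\nabla\psi\|^2=2\langle\psi|N\psi\rangle.\label{forms}
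\end{gather}
Cylinder functions span a core of $H_0$. We denote by $\cH_+$ the space of real elements of $\Dom(H_0^{1/2})$, with the norm
\[
\|\psi\|_+^2:=\|\nabla\psi\|^2+\|\psi\|^2 .
\]

Let $\cA$ be the completion of the cylinder functions for the family of norms of $(\omega^s)^{\otimes k}\nabla^k\psi$ in $L^r(\mu;L^2(\rr^k))$, where $k,s\geq0$ and $2\leq r<\infty$. As for the usual test space of the Malliavin calculus \cite{Nu}, H\"older's inequality shows that $\cA$ is an algebra, stable under composition with tempered functions. The map $H_0:\cA\to L^2(\mu)$ is continuous, since $\|H_0\psi\|^2=\frac12\|\omega^{1/2}\nabla\psi\|^2+\frac14\|\nabla^2\psi\|^2$.

We will use two classical inequalities. Let $\cP_n$ be the space of vectors with at most $n$ particles. Nelson's hypercontractivity \cite{Ne2} gives
\begin{equation}\label{hyper}
\|F\|_{L^r}\leq(r-1)^{n/2}\|F\|,\qquad F\in\cP_n,\quad r\geq2.
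\end{equation}
The logarithmic Sobolev inequality of Gross \cite{Gr}, in its dual form and combined with $N\leq H_0$, gives for measurable $F\geq0$
\begin{equation}\label{LSI}
\EE[F\psi^2]\leq\|\nabla\psi\|^2+\|\psi\|^2\log\EE\,\e^F,\qquad\psi\in\cH_+.
\end{equation}

\subsection{First order operators}

For $f\in\cS$ let $p(f):=\partial_f-\ph(\omega f)$. These operators are antisymmetric and commute with each other. They are the canonical momenta, up to a factor $\sqrt{-1}$. We also use the $\cS'$-valued function
\[
p\psi:=\nabla\psi-\psi\,\omega\ph,
\]
so that $p(f)\psi=(f,p\psi)$. Let $e\in\cS$ and let $b$ be tempered on $\rr$. We abbreviate $b(\ph(e))$, $b'(\ph(e)),\dots$ to $b,b',\dots$ By (\ref{field}) and (\ref{OU}),
\begin{equation}\label{comm}
[H_0,p(f)]=-\ph(\omega^2f),\qquad [H_0,b]=-\tfrac12\big(b'p(e)+p(e)b'\big).
\end{equation}

\begin{lemma}\label{lem:alg}
Let $D:=\frac12(b\,p(f)+p(f)b)=b\,p(f)+\frac12(e,f)b'$. For $\psi,F\in\cA$,
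\begin{align}
2\langle F\psi|p(f)\psi\rangle&=-\EE[(\partial_fF)\psi^2],\label{ibp1}\\
2\langle F\psi|D\psi\rangle&=-\EE[b\,(\partial_fF)\psi^2],\label{ibp2}\\
2\langle H_0\psi|D\psi\rangle&=\EE\Big[b'\,(p(e)\psi)(p(f)\psi)-\Big(b\,\ph(\omega^2f)+\tfrac14(e,e)(e,f)b'''\Big)\psi^2\Big].\label{virial}
\end{align}
\end{lemma}

\begin{proof}
By continuity we may take $\psi$ and $F$ to be cylinder functions. The antisymmetry of $p(f)$ and $[p(f),F]=\partial_fF$ give (\ref{ibp1}). Applying it to $bF$ gives (\ref{ibp2}). The left hand side of (\ref{virial}) is $\langle\psi|[H_0,D]\psi\rangle$, and (\ref{comm}) yields
\[
[H_0,D]=-\tfrac12\big(p(e)b'p(f)+p(f)b'p(e)\big)-\tfrac14(e,e)(e,f)b'''-b\,\ph(\omega^2f).\qedhere
\]
\end{proof}

\subsection{Wick polynomials}

The following condition is in force throughout the paper. It holds for every nonzero $g\geq0$ in $L^2(\rr)$ with compact support.

\begin{assumption}\label{assu}
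$g\in L^2(\rr)$, $g\geq0$, $g\neq0$, and $\int\langle x\rangle^\delta g(x)\d x<\infty$ for some $\delta>0$.
\end{assumption}

Fix smooth, real, even functions $\chi_0$ and $\chi$, supported in $\{|\xi|\leq2\}$ and $\{\frac12\leq|\xi|\leq2\}$ respectively, such that $\sum_{j\geq0}\chi_j^2=1$, where $\chi_j(\xi):=\chi(2^{-j}\xi)$ for $j\geq1$. Let $\Delta_j$ be the Fourier multiplier with symbol $\chi_j$. Then
\begin{equation}\label{frame}
\sum_j\Delta_j^2=1,\qquad\Big|\sum_j\Delta_jf_j\Big|_2^2\leq\sum_j|f_j|_2^2 .
\end{equation}
The operator $\Pi_J:=\sum_{j\leq J}\Delta_j^2$ has symbol $\chi_0^2(2^{-J}\xi)$, which equals $1$ for $|\xi|\leq2^J$.

Let $n=\deg P\geq1$. The variance $c_J$ of $\Pi_J\ph(x)$ is $O(1+J)$. Put
\[
P_J:=\exp\Big(-\frac{c_J}2\frac{\d^2}{\d y^2}\Big)P,\qquad V_J:=\int g(x)P_J(\Pi_J\ph(x))\d x\in\cP_n .
\]
By definition, $V$ is the operator of multiplication by the limit of $V_J$ in $L^2(\mu)$, with its maximal domain.

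\begin{lemma}\label{lem:Z}
There is a random variable $Z\geq0$ such that $\EE[Z\psi^2]\leq C\|\psi\|_+^2$ on $\cH_+$ and, almost surely, for all $J\in\nn$,
\[
|V-V_J|^2+|\omega^{-1/2}\nabla(V-V_J)|_2^2\leq2^{-J/(4n)}Z^n .
\]
\end{lemma}

\begin{proof}
For $1\leq k\leq n$, the squared norm of the $k$-particle component of $V-V_J$ is at most
\[
C\int_{\max|\xi_i|\geq2^J}|\hat g(\xi_1+\dots+\xi_k)|^2\prod_i\frac{\d\xi_i}{\langle\xi_i\rangle}
\leq C2^{-J/(2n)}|g|_2^2\,|q^{*k}|_\infty,
\]
where $q(\xi)=\langle\xi\rangle^{-1+1/(2n)}$. The convolution power $q^{*k}$ is bounded by Young's inequality, because $q\in L^{k/(k-1)}$. Hence $\|V-V_J\|^2\leq C2^{-J/(2n)}$. By (\ref{forms}), $\omega^{-1/2}\nabla$ is bounded on $\cP_n$. Therefore
\[
Z^n:=\sum_J2^{J/(4n)}\Big(|V-V_J|^2+|\omega^{-1/2}\nabla(V-V_J)|_2^2\Big)
\]
is integrable. It is a sum of squares of elements of $\cP_n$, so (\ref{hyper}) gives $\|Z^n\|_{L^r}\leq(2r)^n\EE Z^n$ for $r\geq1$. Thus $\EE\,\e^{cZ}<\infty$ for some $c>0$, and (\ref{LSI}) applies.
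\end{proof}

\section{Essential selfadjointness and stability}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P$ be a real polynomial and let $g$ satisfy Assumption \ref{assu}. Consider $H=H_0+V$ on $\cD=\Dom(H_0)\cap\Dom(V)$.
\begin{itemize}
\item[(i)] If $P$ is bounded from below, or if $\deg P\leq2$, then $H$ is essentially selfadjoint.
\item[(ii)] In all other cases both deficiency indices of $H$ are infinite.
\end{itemize}
\end{theorem}

Part (i) is known, and the new statement is (ii). It carries over to every smaller dense domain, such as $\bigcap_k\Dom(H_0^k)$, because restricting an operator enlarges its deficiency spaces. We deduce it from the next estimate, which is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:est}
Suppose that $\deg P\geq3$ and that $P$ is not bounded from below. Then there are $c,E_0>0$ such that
\[
\|(H-E)\Psi\|\geq c\|\Psi\|\qquad\text{for all }\Psi\in\cD\text{ and }E\leq-E_0.
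\]
\end{theorem}

For such a $P$ we may conjugate by $(-1)^N$, which changes the sign of $\ph$, and absorb a positive factor into $g$. So in the unstable case we will always assume that
\begin{equation}\label{normal}
P(y)=-y^n+\text{terms of lower degree},\qquad n\geq3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) For $P$ bounded from below and $0\leq g\in L^1\cap L^2$, essential selfadjointness on $\cD$ is the theorem of \cite{GJ1,Ro,Se,SH}, see also \cite{DG}.

For $\deg P\leq2$ we recall a variant of the argument of \cite{BD} which allows a linear term. The kernels of $V$ are square integrable. So $V$ has norm $O(k+1)$ on the $k$-particle space, and it changes the particle number by at most two. Let $\Psi\in\Dom(H^*)$. Testing against $k$-particle vectors shows that each component of $\Psi$ belongs to $\Dom(H_0)$. If $\zeta\in C_0^\infty(\rr)$ equals $1$ near $0$, then $\zeta(N/l)\Psi\in\cD$ and
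\[
H\zeta(N/l)\Psi=\zeta(N/l)H^*\Psi+[V,\zeta(N/l)]\Psi.
\]
The commutator is bounded uniformly in $l$ and tends strongly to $0$ as $l\to\infty$. Hence $\Psi$ is in the domain of the closure $\overline H$.

(ii) The operator $H$ commutes with complex conjugation in $L^2(\mu)$. Its deficiency indices are therefore equal, and it has a selfadjoint extension $\tilde H$.

Choose $f\in\cS$ with $\int gf^n=1$. The Weyl operator $W_\tau=\e^{-\tau p(f)}$ preserves $\Dom(H_0)$, and
\[
W_\tau^*HW_\tau=H_0+\tau\ph(\omega^2f)+\tfrac12\tau^2|\omega f|_2^2+V(\ph+\tau f).
\]
The last term is a polynomial in $\tau$ with coefficients in $\cP_n$ and leading term $-\tau^n$. Consider the vectors $\Psi=W_\tau\Psi_1$, where $\Psi_1$ is a one-particle vector in the spectral subspace $\{\omega\leq2\}$. They form an infinite dimensional subspace of $\cD$. By H\"older's inequality and (\ref{hyper}), they satisfy
\[
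\|(H+\tau^n)\Psi\|\leq C\tau^{n-1}\|\Psi\|,\qquad\tau\geq1.
\]
So the essential spectrum of $\tilde H$ contains a point $E$ with $|E+\tau^n|\leq C\tau^{n-1}$. For large $\tau$ we have $E\leq-E_0$.

Suppose the deficiency indices are finite. Then $\Dom(\overline H)$ has finite codimension in $\Dom(\tilde H)$. The spectral subspace of $\tilde H$ for $[E-\frac c2,E+\frac c2]$ is infinite dimensional, so it contains a nonzero vector of $\Dom(\overline H)$. This contradicts Theorem \ref{thm:est}, which extends to $\overline H$.
\end{proof}

\section{Proof of Theorem \ref{thm:est}}\label{sec:proof}

We assume (\ref{normal}). The construction depends on a parameter $0<\eps\leq\frac16$. In Sections \ref{ss:large}--\ref{ss:free}, constants denoted by $C$ do not depend on $\eps$, while those denoted by $C_\eps$ may.

\subsection{The large part of the field}\label{ss:large}

Fix a smooth odd function $\eta$ such that $\eta'$ is nondecreasing on $[0,\infty)$, vanishes on $[0,1]$, equals $\e^{-1/(y-1)}$ for $1<y\leq\frac32$, and equals $1$ on $[2,\infty)$. Let $G(y):=\int_0^y\eta$. Then
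\begin{equation}\label{eta}
\begin{gathered}
|y-\eta|\leq2,\qquad |y\eta'-\eta|\leq2\eta',\qquad \eta'^2\leq CG,\\
\eta^2\leq2G\eta'\leq2G\leq y\eta .
\end{gathered}
\end{equation}
Indeed, for $y\geq0$ we have $y-\eta=\int_0^y(1-\eta')$, $y\eta'-\eta=\int_0^ys\eta''(s)\d s$ and $\eta^2=2\int_0^y\eta\eta'$. The inequality $2G\leq y\eta$ follows from the convexity of $\eta$ on $[0,\infty)$. Finally $G(1+h)\geq\frac{h^2}{32}\e^{-4/(3h)}$ for $0<h\leq\frac12$, which gives $\eta'^2\leq CG$.

Let $e_{jx}:=\Delta_j\delta_x$ and $\ph_j(x):=\ph(e_{jx})=\Delta_j\ph(x)$. On the support of $\chi_j$ we have $|\xi|\leq2^{j+1}$ and $2\langle\xi\rangle\geq2^j$. Hence
\begin{equation}\label{ejx}
|e_{jx}|_2^2\leq C2^j,\qquad|\omega e_{jx}|_2^2\leq C8^j,\qquad\EE\,\ph_j(x)^2\leq1.
\end{equation}
We introduce the thresholds
\[
\theta_j(x):=\eps^{-1}(2^j\langle x\rangle)^\eps
\]
and the random functions of $x$
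\[
y_j:=\ph_j/\theta_j,\qquad s_j:=\theta_j\eta(y_j),\qquad t_j:=\eta'(y_j),\qquad I_j:=1_{\{|y_j|\geq1\}}.
\]
Note that $0\leq t_j\leq I_j$. The large part $S$ and the small part $Y$ of the field are
\[
S:=\sum_j\Delta_js_j,\qquad Y:=\ph-S=\sum_j\Delta_j(\ph_j-s_j).
\]
We also need the random variables
\begin{gather*}
\Phi:=\sum_j\int\theta_j^2G(y_j)\d x,\qquad w:=1+2\Phi,\\
U:=\sum_j\int\big(t_j\ph_j'^2+s_j\ph_j\big)\d x,\qquad R:=\sum_j4^j\int\theta_j^2I_j\,\d x .
\end{gather*}
Since $\theta_j\geq\eps^{-1}$,
\begin{equation}\label{rare}
\sum_j4^j\int I_j\,\d x\leq\eps^2R.
\end{equation}

Let us dispose of convergence questions. The event $I_j(x)=1$ has probability at most $2\e^{-\theta_j(x)^2/2}$, which decays faster than any power of $2^j\langle x\rangle$. In the sums over $j$ and integrals over $x$ which define $S$, $\Phi$, $U$, $R$ and the similar expressions below, the integrand vanishes outside this event. The norms of all its factors grow at most polynomially in $2^j\langle x\rangle$. These expressions therefore converge absolutely in every $L^r(\mu)$, $r<\infty$, and in $\cA$ when the integrand is in $\cA$. In particular $\Phi$, $w^{\pm1/2}$ and $(f,S)$, $f\in\cS$, belong to $\cA$, and $S\in\cS$ almost surely. The identities of Lemma \ref{lem:alg} may be summed over $j$ and integrated over $x$.

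By differentiation,
\begin{equation}\label{grad}
\nabla\Phi=S,\qquad\partial_fS=Tf,\qquad\text{where }T:=\sum_j\Delta_jt_j\Delta_j,\quad0\leq T\leq1.
\end{equation}

For odd $n$ we will use a positive majorant of $\Delta_j$. Let $\check\chi_0$ and $\check\chi$ be the convolution kernels of the multipliers $\chi_0$ and $\chi$. Choose an even $\ell\in\cS$ with $\ell\geq|\check\chi_0|+|\check\chi|$ and $\hat\ell$ supported in $[-1,1]$. For instance, convolve $\sup_{|y-x|\leq1}(|\check\chi_0|+|\check\chi|)(y)$ with an even nonnegative Schwartz function which has such a Fourier support and mass at least $1$ on $[-1,1]$. Let $L_j$ be the convolution with $2^j\ell(2^j\cdot)$. Then
\begin{equation}\label{major}
|\Delta_jf|\leq L_j|f|\quad\text{pointwise.}
\end{equation}

\begin{lemma}\label{lem:point}
The following inequalities hold almost surely.
\begin{itemize}
\item[(i)] $|S|_2^2\leq\sum_j|s_j|_2^2\leq w\leq1+U$ and $\sum_j2^j\int t_j\d x\leq C\eps(wR)^{1/2}$.
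\item[(ii)] $|(\omega\ph,\omega S)-U|\leq\frac\eps2(U+R)$ and $|\omega S|_2^2\leq\sum_j|\omega s_j|_2^2\leq U+2\eps(U+R)$.
\item[(iii)] If $A_j\in\{\Delta_j,L_j\}$ and $\Lambda\in\{1,\partial,\omega\}$, then
\[
|A_j\Lambda Y|\leq C2^j\theta_j,\qquad|I_jA_j\Lambda\ph|_2\leq C(U+R)^{1/2}.
\]
Moreover $|\Pi_jY|\leq C_\eps\theta_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first chain follows from (\ref{frame}) and (\ref{eta}). For the last bound write $2^jt_j=(2^j\theta_jI_j)(t_j/\theta_j)$. Then use the Cauchy-Schwarz inequality and $t_j^2/\theta_j^2\leq C\eps^4\theta_j^2G(y_j)$.

(ii) We have $s_j'=t_j\ph_j'+r_j$ with $r_j=\theta_j'\big(\eta(y_j)-y_j\eta'(y_j)\big)$. Since $|\theta_j'|\leq\frac\eps2\theta_j$, (\ref{eta}) gives $|r_j|\leq\eps\theta_jt_j$. Hence
\[
\sum_j\int|r_j\ph_j'|\d x\leq\tfrac\eps2(U+R),\qquad\sum_j|r_j|_2^2\leq\eps^2R.
\]
Insert these bounds into $(\omega\ph,\omega S)=\sum_j\int(s_j'\ph_j'+s_j\ph_j)\d x$ and $|\omega s_j|_2^2=\int(s_j'^2+s_j^2)\d x$, and use $t_j^2\leq t_j$ and $s_j^2\leq s_j\ph_j$.

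(iii) The operators $\Delta_i$, $L_i$, $\Pi_i$ and $2^{-i}\Lambda\Delta_i$ are convolutions with kernels bounded by $C2^i\langle2^ix\rangle^{-3}$. Since $\langle x-y\rangle^\eps\leq2\langle x\rangle^\eps\langle y\rangle$, they are uniformly bounded on $\langle x\rangle^\eps L^\infty$. Now $|\ph_i-s_i|\leq2\theta_i$, and $A_j\Delta_i=\Pi_j\Delta_i=0$ for $i>j+1$. Therefore
\[
|A_j\Lambda Y|\leq C\sum_{i\leq j+1}2^i\theta_i\leq C2^j\theta_j,\qquad|\Pi_jY|\leq C\sum_{i\leq j+1}\theta_i\leq C_\eps\theta_j.
\]
Writing $\ph=S+Y$, we get $|I_jA_j\Lambda\ph|_2\leq C|\omega S|_2+CR^{1/2}$, and (ii) ends the proof.
\end{proof}

\subsection{The energy of the large part}

\begin{lemma}\label{lem:R}
For $\psi\in\cA$ we have $\EE[R\psi^2]\leq18\|\nabla\psi\|^2+C_\eps\|\psi\|^2$.
\end{lemma}

\begin{proof}
Fix $j,x$ and put $z=(2\omega)^{-1/2}e_{jx}$, so that $\ph_j(x)=a^*(z)+a(z)$. Write $\psi=\psi_0+\psi_1$, where $\psi_0$ is the orthogonal projection of $\psi$ onto $\Ker\,a(z)$. The random variables $\psi_0$ and $\ph_j(x)$ are independent. On the complement of the kernel we have $a^*(z)a(z)\geq|z|_2^2$. So $\|a^*(z)\psi_1\|\leq\sqrt2\|a(z)\psi\|$ and $\|\ph_j(x)\psi_1\|\leq3\|a(z)\psi\|$. Since $\theta_jI_j\leq|\ph_j|$, we obtain
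\[
\|\theta_j(x)I_j(x)\psi\|^2\leq4\theta_j(x)^2\e^{-\theta_j(x)^2/2}\|\psi\|^2+18\|a(z)\psi\|^2 .
\]
By (\ref{field}), $a(z)\psi=\big((2\omega)^{-1}\Delta_j\nabla\psi\big)(x)$. Multiply by $4^j$, integrate over $x$, sum over $j$, and use $\sum_j4^j(2\omega)^{-2}\Delta_j^2\leq1$.
\end{proof}

We call a quantity depending on $\psi\in\cA$ \emph{negligible} if its modulus is at most
\[
C\eps\|\nabla\psi\|^2+C_\eps\|\psi\|^2 .
\]
For example, $\eps\EE[R\psi^2]$ and $C_\eps\|\psi\|\|\psi\|_+$ are negligible.

The kinetic counterpart of $U\psi^2$ is the random variable
\[
K:=\sum_j\int t_j\,(\Delta_jp\psi)^2\d x=(p\psi,Tp\psi).
\]
The next proposition says that the energy of the large part, with no zero-point energy subtracted, is essentially bounded by $H_0$. The value of the constant in front of $\|\nabla\psi\|^2$ will matter.

\begin{proposition}\label{prop:energy}
For $\psi\in\cA$,
\[
\EE[K+U\psi^2]\leq(1+C\eps)\|\nabla\psi\|^2+C_\eps\|\psi\|^2 .
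\]
\end{proposition}

\begin{proof}
Let $F:=Tp\psi+\psi\,\omega S$, which is almost surely in $\cS$. By (\ref{frame}), $|Tp\psi|_2^2\leq K$. Since $\nabla\psi=p\psi+\psi\,\omega\ph$,
\begin{align*}
(\nabla\psi,F)&=K+(\omega\ph,\omega S)\psi^2+\psi\,(p\psi,\omega S+T\omega\ph),\\
|F|_2^2&\leq K+|\omega S|_2^2\psi^2+2\psi\,(p\psi,T\omega S).
\end{align*}
From $|\nabla\psi|_2^2\geq2(\nabla\psi,F)-|F|_2^2$ and Lemma \ref{lem:point}(ii) we get
\begin{equation}\label{square}
|\nabla\psi|_2^2\geq K+\big(U-3\eps(U+R)\big)\psi^2+2\psi\,(p\psi,\omega S+T\omega Y).
\end{equation}
To treat the last term, write $e=e_{jx}$ and
\[
\omega S+T\omega Y=\sum_j\int\Big(s_j(x)\,\omega e+t_j(x)(\omega e,Y)\,e\Big)\d x .
\]
By (\ref{ibp1}) and (\ref{grad}), the expectation of the last term of (\ref{square}) is $-\EE[\psi^2\sum_j\int d_{jx}\d x]$, where
\[
d_{jx}=t_j(e,\omega e)+t_j\big(\omega e,(1-T)e\big)+\theta_j^{-1}\eta''(y_j)\,|e|_2^2\,(\omega e,Y).
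\]
By (\ref{ejx}) and Lemma \ref{lem:point}(iii), $|d_{jx}|\leq C4^jI_j(x)$. Using (\ref{rare}), we arrive at
\[
(1-3\eps)\,\EE[K+U\psi^2]\leq\|\nabla\psi\|^2+C\eps\,\EE[R\psi^2].
\]
The result follows from Lemma \ref{lem:R}.
\end{proof}

By Fatou's lemma, Lemma \ref{lem:R} and Proposition \ref{prop:energy} imply
\begin{equation}\label{UR}
\EE[(U+R)\psi^2]\leq C_\eps\|\psi\|_+^2,\qquad\psi\in\cH_+.
\end{equation}

\subsection{The multiplier and the free Hamiltonian}\label{ss:free}

The vector field $S$ is our substitute for the dilation. The associated antisymmetric operator on $\cA$ is
\[
B_0:=\frac12\sum_j\int\big(s_j(x)p(e_{jx})+p(e_{jx})s_j(x)\big)\d x .
\]
Euler's identity will hold for $S$ only up to errors of degree $n-1$. To absorb them we add a small multiple of a second vector field $X_1$, which points in a direction where $P$ decreases. For even $n$ we put $X_1:=S$ and $B_1:=B_0$. For odd $n$ we put
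\begin{align*}
X_1&:=\sum_j2^{-\eps j}L_j|s_j|\geq0,\\
B_1&:=\frac12\sum_j2^{-\eps j}\int\big(|s_j(x)|\,p(L_j\delta_x)+p(L_j\delta_x)\,|s_j(x)|\big)\d x .
\end{align*}
The function $|\eta|$ is smooth, because $\eta$ vanishes near $0$. For $0<\lambda\leq1$ let
\[
X:=S+\lambda X_1,\qquad B:=B_0+\lambda B_1 .
\]

\begin{lemma}\label{lem:B}
Let $\psi\in\cA$.
\begin{itemize}
\item[(i)] $2\langle H_0\psi|B_0\psi\rangle-\EE[K-U\psi^2]$ is negligible.
\item[(ii)] $\|w^{-1/2}B_0\psi\|^2\leq\EE K$, up to a negligible term.
\item[(iii)] $|\langle H_0\psi|B_1\psi\rangle|+\|w^{-1/2}B_1\psi\|^2\leq C_\eps\|\psi\|_+^2$, and $|\omega X_1|_2^2\leq C_\eps(U+R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply (\ref{virial}) with $e=f=e_{jx}$ and $b(y)=\theta_j\eta(y/\theta_j)$. After summation, its first two terms give $K-(\omega\ph,\omega S)\psi^2$. The third is $O(\eps^2R\psi^2)$ by (\ref{ejx}) and (\ref{rare}). Now use Lemma \ref{lem:point}(ii), Lemma \ref{lem:R} and Proposition \ref{prop:energy}.

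(ii) We have $B_0\psi=\sum_j\int\big(s_j\,\Delta_jp\psi+\frac12|e_{jx}|_2^2\,t_j\psi\big)\d x$. By (\ref{eta}), $s_j^2\leq2\theta_j^2G(y_j)\,t_j$. The Cauchy-Schwarz inequality and Lemma \ref{lem:point}(i) give
\[
w^{-1/2}|B_0\psi|\leq K^{1/2}+C\eps R^{1/2}|\psi| .
\]
The square of the right hand side is at most $K+C\eps(K+R\psi^2)$, which proves (ii).

(iii) For even $n$ this follows from (i), (ii), Proposition \ref{prop:energy} and Lemma \ref{lem:point}(ii). Let $n$ be odd, and define $Q\geq0$ by $Q^2=|\nabla\psi|_2^2+(U+R)\psi^2$. Then $\EE Q^2\leq C_\eps\|\psi\|_+^2$ by (\ref{UR}). Lemma \ref{lem:point}(iii) gives
\begin{equation}\label{crude}
|I_j\Delta_jp\psi|_2+|I_jL_jp\psi|_2\leq CQ .
\end{equation}
Apply (\ref{virial}) with $e=e_{jx}$, $f=L_j\delta_x$ and $b(y)=\theta_j|\eta(y/\theta_j)|$, and integrate over $x$. Here $|b'|=t_j$ and $|(e,f)|\leq C2^j$. The first and the third term are $O(Q^2)$ by (\ref{crude}) and (\ref{rare}). The second one is $O(Q^2)$ as well, since by Lemma \ref{lem:point}
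\[
\Big|\int|s_j|\,L_j\omega^2\ph\,\d x\Big|\leq|s_j'|_2\,|I_jL_j\ph'|_2+|s_j|_2\,|I_jL_j\ph|_2\leq C(U+R).
\]
These bounds are uniform in $j$, so they can be summed with the weights $2^{-\eps j}$. Next, by (\ref{crude}) and Lemma \ref{lem:point}(i),
\[
|B_1\psi|\leq C\sum_j2^{-\eps j}|s_j|_2\,Q+C|\psi|\sum_j2^j\int t_j\d x\leq C_\eps w^{1/2}Q .
\]
Finally $|\omega X_1|_2\leq C\sum_j2^{-\eps j}|\omega s_j|_2$, and Lemma \ref{lem:point}(ii) applies.
\end{proof}

From now on $\Psi$ and $\psi$ are related by $\psi=w^{-1/2}\Psi$. The multiplier is
\[
M\Psi:=w^{-1/2}(2B+n)\psi,\qquad\Psi\in\cA .
\]
By (\ref{grad}) and Lemma \ref{lem:point}(i), $|\nabla w^{-1/2}|_2=w^{-3/2}|S|_2\leq1$. So the map $\Psi\mapsto\psi$ is bounded on $\cH_+$. By Lemma \ref{lem:B} and Proposition \ref{prop:energy}, $M$ extends to a bounded operator from $\cH_+$ to $L^2(\mu)$. Using also $w\leq1+U$ and the antisymmetry of $B$, we have
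\begin{equation}\label{Mbound}
\|\Psi\|+\|M\Psi\|\leq C_\eps\|\psi\|_+,\qquad\langle\Psi|M\Psi\rangle=n\|\psi\|^2,\qquad\Psi\in\cH_+.
\end{equation}

\begin{proposition}\label{prop:free}
For every sufficiently small $\eps$ there is $\lambda>0$ such that, for all real $\Psi\in\Dom(H_0)$,
\[
\langle H_0\Psi|M\Psi\rangle\geq\tfrac14\|\nabla\psi\|^2-C_\eps\|\psi\|^2 .
\]
\end{proposition}

\begin{proof}
Both sides are continuous in the graph norm of $H_0$, so we may take $\Psi\in\cA$. Then $\psi\in\cA$. By (\ref{comm}), $[H_0,\Phi]=-B_0$. The product and chain rules for (\ref{OU}) therefore give
\[
H_0(w^{1/2}\psi)=w^{1/2}H_0\psi-w^{-1/2}B_0\psi+\tfrac12w^{-3/2}|S|_2^2\,\psi .
\]
Consequently
\begin{align*}
\langle H_0\Psi|M\Psi\rangle={}&\tfrac n2\|\nabla\psi\|^2+2\langle H_0\psi|B_0\psi\rangle-2\|w^{-1/2}B_0\psi\|^2\\
&+2\lambda\langle H_0\psi|B_1\psi\rangle-2\lambda\langle w^{-1/2}B_0\psi|w^{-1/2}B_1\psi\rangle\\
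&-n\langle w^{-1/2}B_0\psi|w^{-1/2}\psi\rangle+\tfrac12\big\langle w^{-3/2}|S|_2^2\,\psi\,\big|\,M\Psi\big\rangle .
\end{align*}
The third line is bounded by $C_\eps\|\psi\|\|\psi\|_+$, hence negligible. The second line is bounded by $\lambda C_\eps\|\psi\|_+^2$. It is negligible once we choose $\lambda$ with $\lambda C_\eps\leq\eps$. By Lemma \ref{lem:B}, up to negligible terms, the first line is at least
\[
\tfrac n2\|\nabla\psi\|^2-\EE[K+U\psi^2].
\]
Proposition \ref{prop:energy} now yields
\[
\langle H_0\Psi|M\Psi\rangle\geq\big(\tfrac n2-1-C\eps\big)\|\nabla\psi\|^2-C_\eps\|\psi\|^2 .
\]
Since $n\geq3$, it suffices to take $C\eps\leq\frac14$.
\end{proof}

\subsection{The interaction}

We now fix $\eps$ and $\lambda$ as in Proposition \ref{prop:free}, with in addition
\begin{equation}\label{epschoice}
2n\eps\leq\delta,\qquad32n^2(n+1)\eps\leq1,
\end{equation}
where $\delta$ is the exponent in Assumption \ref{assu}. From here on constants may depend on $\eps$, $\lambda$, $P$ and $g$. With $Z$ from Lemma \ref{lem:Z}, put
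\[
\cE:=1+U+R+Z,\qquad\partial_XV:=(\omega^{1/2}X,\omega^{-1/2}\nabla V).
\]
By (\ref{UR}) and Lemma \ref{lem:Z},
\begin{equation}\label{Ebound}
\EE[\cE\psi^2]\leq C\|\psi\|_+^2,\qquad\psi\in\cH_+.
\end{equation}
The following inequality replaces Euler's identity.

\begin{lemma}\label{lem:euler}
Almost surely, $nV-\partial_XV\geq-C\cE^{3/4}$.
\end{lemma}

\begin{proof}
Fix a configuration $\ph$ for which the almost sure bounds above hold. Let $J\geq0$ be the least integer such that $2^J\geq\cE^{4n(n+1)}$. We may let $J$ depend on $\ph$, because Lemma \ref{lem:Z} holds for all $J$ at once and $J$ is never differentiated. Lemmas \ref{lem:point}(ii) and \ref{lem:B}(iii) give
\begin{equation}\label{H1}
|\omega S|_2^2+|\omega X_1|_2^2+\sum_j|\omega s_j|_2^2\leq C\cE .
\end{equation}
Hence, by Lemma \ref{lem:Z}, replacing $V$ by $V_J$ changes $nV-\partial_XV$ by at most a constant. With $u:=\Pi_J\ph$, this means that
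\begin{equation}\label{reduce}
nV-\partial_XV\geq\int g\Big(nP_J(u)-P_J'(u)\,\Pi_JS-\lambda P_J'(u)\,\Pi_JX_1\Big)\d x-C .
\end{equation}

We estimate the integrand at each point $x$. Let $\Theta:=\theta_J(x)\geq1$ and $\rho:=\Theta(|u|+\Theta)^{n-1}$. By Lemma \ref{lem:point}(iii),
\begin{equation}\label{uS}
|u-\Pi_JS|\leq C\Theta .
\end{equation}
Since $c_J\leq C(1+J)\leq C\Theta^2$, (\ref{normal}) gives
\begin{equation}\label{PJ}
|P_J(u)+u^n|\leq C\rho,\qquad|P_J'(u)+nu^{n-1}|\leq C\Theta(|u|+\Theta)^{n-2}.
\end{equation}
The terms of degree $n$ therefore cancel in the first two terms of (\ref{reduce}):
\begin{equation}\label{cancel}
|nP_J(u)-P_J'(u)\,\Pi_JS|\leq C\rho .
\end{equation}
We claim that
\begin{equation}\label{gain}
-P_J'(u)\,\Pi_JX_1\geq\Theta^{-1}|u|^n-C\rho-C\Theta^{n-1}\cE^{1/2}.
\end{equation}
For even $n$ we have $X_1=S$, and the claim follows from (\ref{uS}) and (\ref{PJ}).

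Let $n$ be odd. We use the Sobolev inequality $|f|_\infty\leq C|\omega f|_2$, which gains a factor $2^{-J/2}$ when $\hat f$ vanishes for $|\xi|<2^J$. Since $2^J\geq\cE$, (\ref{H1}) implies
\[
|X_1|_\infty\leq C\cE^{1/2},\qquad|(1-\Pi_J)X_1|_\infty+|(1-\Pi_J)S|_\infty+\Big|\sum_{j>J}\Delta_js_j\Big|_\infty\leq C .
\]
Together with (\ref{major}), (\ref{uS}) and $2^{-\eps J}\geq\Theta^{-1}$, this gives
\[
X_1\geq\Theta^{-1}\Big|\sum_{j\leq J}\Delta_js_j\Big|\geq\Theta^{-1}|u|-C .
\]
As $n-1$ is even, (\ref{PJ}) yields $-P_J'(u)\geq u^{n-1}-C\Theta^{n-1}$. Since $X_1\geq0$, we obtain
\[
-P_J'(u)\,\Pi_JX_1\geq-P_J'(u)X_1-C\rho\geq u^{n-1}X_1-C\Theta^{n-1}\cE^{1/2}-C\rho,
\]
and (\ref{gain}) follows.

Now $\lambda\Theta^{-1}|u|^n-C\rho\geq-C'\Theta^{2n-1}$, because the left hand side is positive as soon as $|u|$ exceeds a suitable multiple of $\Theta^2$. So (\ref{reduce}), (\ref{cancel}) and (\ref{gain}) give
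\[
nV-\partial_XV\geq-C\cE^{1/2}\int g\,\theta_J^{2n}\d x-C\geq-C\cE^{1/2}2^{2n\eps J}.
\]
In the last step we used $2n\eps\leq\delta$. Finally $2^J\leq2\cE^{4n(n+1)}$, so $2^{2n\eps J}\leq C\cE^{1/4}$ by (\ref{epschoice}).
\end{proof}

We next integrate this inequality. A truncation of $V$ allows us to reach the whole of $\cD$ without a common core for $H_0$ and $V$.

\begin{proposition}\label{prop:int}
For all $\Psi\in\cH_+\cap\Dom(V)$,
\[
\langle V\Psi|M\Psi\rangle\geq-\tfrac18\|\nabla\psi\|^2-C\|\psi\|^2 .
\]
\end{proposition}

\begin{proof}
Let $\gamma_l(y):=l\arctan(y/l)$, and suppose first that $\Psi\in\cA$. For $F\in\cA$, summing (\ref{ibp2}) over $j$ and $x$ gives
\[
\langle\gamma_l(F)\Psi|M\Psi\rangle=\EE\Big[\Big(n\gamma_l(F)-\gamma_l'(F)\,(X,\nabla F)\Big)\psi^2\Big].
\]
Let $F$ run through cylinder polynomials of degree at most $n$ converging to $V$ in $L^2(\mu)$. Then $\omega^{-1/2}\nabla F\to\omega^{-1/2}\nabla V$ in $L^2$, by (\ref{forms}). Since $|\omega^{1/2}X|_2\psi^2\in L^2(\mu)$, the identity holds with $V$ in place of $F$. As $0<\gamma_l'\leq1$, Lemma \ref{lem:euler} implies
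\[
\langle\gamma_l(V)\Psi|M\Psi\rangle\geq n\,\EE\big[\big(\gamma_l(V)-V\gamma_l'(V)\big)\psi^2\big]-C\,\EE[\cE^{3/4}\psi^2],
\]
with $C$ independent of $l$.

The functions $\gamma_l(y)$ and $y\gamma_l'(y)$ are bounded. By (\ref{Mbound}) and (\ref{Ebound}), both sides are therefore continuous on $\cH_+$, and the inequality holds for all $\Psi\in\cH_+$. Moreover both functions are dominated by $|y|$ and tend to $y$ as $l\to\infty$. If $\Psi\in\Dom(V)$ as well, dominated convergence gives
\[
\langle V\Psi|M\Psi\rangle\geq-C\,\EE[\cE^{3/4}\psi^2].
\]
To conclude, use $\cE^{3/4}\leq\kappa\cE+\kappa^{-3}$ with $\kappa>0$ small, and (\ref{Ebound}).
\end{proof}

\subsection{End of the proof}

The operator $H$ is real, so it is enough to consider real $\Psi\in\cD$. Propositions \ref{prop:free} and \ref{prop:int} and the identity in (\ref{Mbound}) give
\[
\langle(H-E)\Psi|M\Psi\rangle\geq\tfrac18\|\nabla\psi\|^2-(nE+C)\|\psi\|^2 .
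\]
Choose $E_0$ so that $nE_0\geq C+\frac18$. For $E\leq-E_0$, the bound in (\ref{Mbound}) yields
\[
\tfrac18\|\psi\|_+^2\leq\|(H-E)\Psi\|\,\|M\Psi\|\leq C\|(H-E)\Psi\|\,\|\psi\|_+ .
\]
Hence $\|\Psi\|\leq C\|\psi\|_+\leq C'\|(H-E)\Psi\|$. This proves Theorem \ref{thm:est}. \hfill$\Box$

\end{document}
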